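\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{clm}{Claim}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\Omega_T}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Finite-time singularities in a network formation system]{Finite-time singularities in a network formation system with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hu--Cai model of biological transport networks, in which an elliptic equation for the pressure drives a conductance vector through a cubic term. We prove that this term creates singularities when the conductance does not diffuse. Let the dimension be at least two and the relaxation exponent at least one. For every smooth bounded domain and every nonzero smooth source, there is a smooth, compactly supported initial conductance of arbitrarily small amplitude whose solution blows up before any prescribed time. No bounded weak solution reaches that time. In the plane, we show that any positive diffusion keeps the conductance bounded uniformly in time. Whether singularities can form with positive diffusion in dimension three or higher is not decided here.
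\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with smooth boundary, and write $\ot=\Omega\times(0,T)$. This paper concerns the problem
\begin{align}
-\dv[(I+m\otimes m)\nabla p]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_tm-D^2\Delta m-E^2(m\cdot\nabla p)\nabla p+|m|^{2(\gamma-1)}m&=0&&\text{in }\ot,\label{e2}\\
m(x,0)&=m_0(x)&&\text{in }\Omega,\label{e3}\\
p=0,\qquad Dm&=0&&\text{on }\partial\Omega\times(0,T),\label{e4}
\end{align}
where $D\ge0$. It is the model of Hu and Cai \cite{HC} for the growth of a transport network, with pressure $p$ and conductance vector $m$. Our main result assumes:
\begin{enumerate}
\item[(H1)] $S\in C^\infty(\overline\Omega)$ and $S\not\equiv0$;
\item[(H2)] $E>0$ and $\gamma\ge1$.
\end{enumerate}
The exponent $\gamma=1$ is the one used for leaf venation.

For $D>0$, global weak solutions of finite energy were constructed in \cite{HMP,HMPS}. Liu and Xu \cite{LX} asked whether they develop singularities, and proved for $N\le3$ that the singular set has parabolic dimension at most $N$. Xu later showed that weak solutions are H\"older continuous in the interior when $N=2$ \cite{X1}, and estimated the life-span of strong solutions in higher dimensions \cite{X2}. Carrillo, Li and Xie \cite{CLX} obtained bounds uniform in time when $N=2$ and $D$ is large. The case $D=0$ is studied in \cite{HMP,HMPS} in one dimension, where the flux is explicit and the pressure gradient stays bounded, and through its steady states in higher dimensions. A breakdown for $\gamma<\frac12$ is found in \cite{HMPS}, but it is caused by the singularity of the relaxation term at $m=0$. To our knowledge, it has not been shown for any value of $D$ that the cubic term can produce a singularity. We show that it does so for $D=0$.

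\medskip\noindent{\bf Definition.} Let $D=0$. A pair $(m,p)$ is a \emph{bounded weak solution} on $\ot$ if:
\begin{enumerate}
\item[(D1)] $m\in L^\infty(\ot)^N$ and $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$;
\item[(D2)] \eqref{e1}--\eqref{e3} hold in the sense of distributions.
\end{enumerate}
It is \emph{classical} if moreover $m\in C([0,T];C^{1/2}(\overline\Omega)^N)$.

For $D>0$, weak solutions are understood as in \cite{LX}: $m\in L^\infty(0,T;W^{1,2}_0\cap L^{2\gamma})$, $\partial_tm\in L^2(\ot)$, $p\in L^\infty(0,T;W^{1,2}_0)$, $m\cdot\nabla p\in L^\infty(0,T;L^2)$, and (D2) holds.

\begin{thm}\label{t1}
Let $D=0$ and assume \textup{(H1)}, \textup{(H2)}. Let $p_0\in W^{1,2}_0(\Omega)$ solve $-\Delta p_0=S$, and let $x_*\in\Omega$ be any point with $\nabla p_0(x_*)\ne0$. For every $T>0$ and $a\in(0,1]$ there is $m_0\in C_c^\infty(\Omega\cap B_a(x_*))^N$, with $|m_0|\le a$, such that:
\begin{enumerate}
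\item[(i)] \eqref{e1}--\eqref{e4} has no bounded weak solution on $\ot$;
\item[(ii)] the unique classical solution has life-span $T^*\le T$, and $\int_0^{T^*}\|\nabla p\|_\infty^2\,dt=\infty$.
\end{enumerate}
\end{thm}

No symmetry is assumed, and $E$ need not be large. In the plane, the condition $D=0$ is exactly what allows a singularity, even in infinite time.

\begin{thm}\label{t2}
Let $N=2$, $D,E>0$, $\gamma>\frac12$, $S\in L^2(\Omega)$ and $m_0\in(W^{1,2}_0\cap L^\infty)(\Omega)^2$. Every global weak solution with $\sup_t\|\nabla m(t)\|_2<\infty$ satisfies $m\in L^\infty(\Omega\times(0,\infty))^2$.
\end{thm}

The solutions of \cite[Theorem 1]{HMPS} have this gradient bound, by their energy inequality. Thus the uniform bound on $|m|$ in \cite{CLX} holds without the largeness of $D$. Theorem \ref{t1} also limits what a regularity theory for $D>0$ can give, in every dimension.

\begin{cor}
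Let $m_0$ be as in Theorem \ref{t1}, and let $(m_j,p_j)$ be weak solutions with datum $m_0$ and diffusion coefficients $D_j\to0$. Then $\{m_j\}$ cannot be both bounded in $L^\infty(\ot)$ and convergent almost everywhere. In particular, no H\"older norm of $m$ on $\ot$ admits a bound independent of $D$.
\end{cor}

\begin{proof}
Otherwise the coefficients in \eqref{e1} converge boundedly almost everywhere, so $p_j(t)$ converges strongly in $W^{1,2}_0(\Omega)$ for a.e.\ $t$, with a uniform bound. The limit is a bounded weak solution for $D=0$, contrary to (i). The last statement follows from the Arzel\`a--Ascoli theorem.
\end{proof}

We stress that the question of \cite{LX} for a fixed $D>0$ and $N\ge3$ remains open. Our method also leaves open blow-up for $\frac12\le\gamma<1$, where small conductances die out in finite time.

The datum in Theorem \ref{t1} is a row of seeds accumulating at $x_*$. Each seed grows into a conducting inclusion, which multiplies the pressure gradient at $x_*$ by a factor bounded away from one. The next seed therefore grows faster, and infinitely many of them are activated in finite time. Building a singularity from layers, each of which amplifies the next, is an idea we take from the work of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} on the Euler equations. The use of ellipsoids, inside which the field is uniform, is classical; see \cite{Es}.

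The difficulty lies in making the data smooth. The seeds must then be smaller than any power of their size, so each inclusion has to be followed for a very long time in its own units. We do this in $L^2$, where errors turn out to grow only subexponentially. No pointwise information is needed near the edge of an inclusion.

We now describe the construction. Replacing $p,S$ by $Ep,ES$, we take $E=1$. We may assume that $T\le\frac12$, $x_*=0$ and $\nabla p_0(0)=g_0\e$, where $g_0>0$ and $\e$ is the last coordinate vector. We write $z=(z',z_N)$ for $z\in\R^N$, and $\sigma=m\cdot\nabla p$.

Let $\Gamma$ be the fundamental solution of $-\Delta$. For $F\in L^2(\R^N)^N$ with compact support, put $\cP[F]=\dv(\Gamma*F)$. Then
\begin{equation}\label{weak}
\int_{\R^N}\nabla\cP[F]\cdot\nabla\zeta\,dx=-\int_{\R^N}F\cdot\nabla\zeta\,dx\qquad\text{whenever }\nabla\zeta\in L^2(\R^N).
\end{equation}
Let $K=\{y:4|y'|^2+y_N^2<1\}$. The Newtonian potential of an ellipsoid with semi-axes $a_i$ is quadratic inside it. Its Hessian there is diagonal, with entries
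$$-\frac{a_1\cdots a_N}{2}\int_0^\infty(a_i^2+s)^{-1}\prod_{j}(a_j^2+s)^{-1/2}\,ds .$$
Hence, for each constant vector $z$,
\begin{equation}\label{in}
\nabla\cP[z1_K]=-\sN z\ \text{ in }K,\qquad \sN=\operatorname{diag}(\nu_1,\dots,\nu_1,\nu_2),\quad \nu_1>\nu_2>0 .
\end{equation}
Let $R=R(N)\ge4$ be large; it is fixed in Section 2. At $-R\e$, the Hessian of $\Gamma*1_K$ is trace free and invariant under $O(N-1)$, and its last entry is positive. So for some $\mu>0$,
\begin{equation}\label{out}
\nabla\cP[z1_K](-R\e)=\mu\,(-z',(N-1)z_N).
\end{equation}

Given a large integer $k_0$, define for $k\ge1$
$$\ell_k=\max\{k,k_0\},\qquad r_k=e^{-(\ell_1^7+\dots+\ell_k^7)},\qquad \psi_k=\ell_k^9-k_0^9,\qquad \ve_k=e^{-\ell_k^6},\qquad K_k=r_k(R\e+K).$$
Choose $\chi_k\in C_c^\infty(K_k)$ with $0\le\chi_k\le1$ and
$$|\{x\in K_k:\chi_k(x)<1\}|\le Ce^{-\ell_k^7}|K_k|,\qquad |\nabla^j\chi_k|\le C_j\big(e^{\ell_k^7}/r_k\big)^j .$$
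Our initial datum is
\begin{equation}\label{data}
m_0=a\sum_{k\ge1}e^{-\psi_k}\chi_k\,\e .
\end{equation}
The sets $K_k$ are disjoint and lie in $\Omega\cap B_a(0)$ when $k_0$ is large. For $k\ge k_0$ the $C^j$ norm of the $k$-th term is at most $C_j\exp(k_0^9-k^9+2jk^8)$. Hence $m_0\in C_c^\infty$, and $|m_0|\le a$.

The local theory is standard.

\begin{prop}\label{p1}
Let $D=0$, assume \textup{(H1)}, \textup{(H2)}, and let $m_0\in C_c^\infty(\Omega)^N$. There is a unique classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla p\|_\infty^2\,dt=\infty$.
\end{prop}

Suppose now that $(m,p)$ is a bounded weak solution on $\ot$ with datum \eqref{data}. By \eqref{e2}, $m$ is Lipschitz in $t$ with values in $L^1$, and hence continuous with values in $L^2$. By \eqref{e1}, $p$ is then continuous with values in $W^{1,2}_0$. For a.e.\ $x$ we have $|\partial_tm|\le(|\nabla p|^2+C)|m|$ and $\int_0^T|\nabla p|^2dt<\infty$. Therefore $m$ vanishes outside $\bigcup_kK_k$. Put
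$$u_k=\cP[\sigma m1_{K_k}],\qquad w_k=\sum_{i\ge k}u_i,\qquad G_k(t)=\nabla(p-w_k)(0,t).$$
The function $p-w_k$ is smooth near the origin, $G_k$ is continuous, and
\begin{equation}\label{rec}
G_{k+1}=G_k+\nabla u_k(0).
\end{equation}
The next proposition says that the $k$-th inclusion sees the almost uniform field $G_k$.

Below, $C$ and $c$ are positive constants that may depend on $\Omega,S,N,\gamma,a$. They do not depend on $k$, $k_0$, the solution, or the number $A$ introduced shortly. Constants $C_A$ may also depend on $A$. The integer $k_0$ is chosen last, and is always assumed large in terms of all these constants and $T$.

\begin{prop}\label{p2}
For all $t\in[0,T]$ we have $|G_1-g_0\e|\le\ve_1g_0$ and, for all $k\ge1$,
$$G_k\ne0,\qquad\sup_{K_k}|\nabla(p-u_k)-G_k|\le e^{-\ell_k^7/2}|G_k| .$$
\end{prop}

By \eqref{in}, a constant conductance $M_k$ on $K_k$, placed in the uniform field $G_k$, has the interior pressure gradient
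$$\xi_k=G_k-\bs_k\sN M_k,\qquad\text{where}\quad\bs_k=\frac{M_k\cdot G_k}{1+M_k\cdot\sN M_k}=M_k\cdot\xi_k .$$
Accordingly we let $M_k(t)$ solve
\begin{equation}\label{ode}
\dot M_k=\bs_k\xi_k-|M_k|^{2(\gamma-1)}M_k,\qquad M_k(0)=ae^{-\psi_k}\e .
\end{equation}
Set
$$U_k=|M_k|,\qquad L_k(t)=\int_0^t|G_k|^2dt-\psi_k,\qquad\delta_k=\frac{|G_k'|}{G_{k,N}},\qquad J_k(t)=\sup_{[0,t]}\delta_k+\int_0^t|G_k|^2\delta_k\,dt .$$
Here $L_k$ measures, in its own units, the time since the $k$-th seed became active, and $\delta_k$ is the slope of $G_k$ against the axis. Given $A\ge1$, we call $t\in(0,T]$ \emph{admissible for} $k$ if
\begin{enumerate}
\item[(A1)] $G_{k,N}>0$ on $[0,t]$ and $J_k(t)\le\frac12$;
\item[(A2)] $L_k(t)\le A\ell_k^8$;
\item[(A3)] $\int_0^tU_k^{2(\gamma-1)}dt\le1$.
\end{enumerate}

\begin{prop}\label{p3}
If $t$ is admissible for $k$, then on $[0,t]$
\begin{gather}
L_k\le C(1+U_k^4),\qquad \|m-M_k\|_{L^2(K_k)}\le\ve_kU_k|K_k|^{1/2},\label{close}\\
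\big|G_{k+1}-G_k-\mu\bs_k\,(-M_k',(N-1)M_{k,N})\big|\le\ve_k|G_k| .\label{gain}
\end{gather}
\end{prop}

\begin{prop}\label{p4}
One can choose $A$, and then $k_0$, independently of the solution, so that for every $k\ge k_0$ there is a time $t_k$, admissible for $k$, with $L_k(t_k)=Ak^8$.
\end{prop}

Theorem \ref{t1} follows from these propositions. Indeed, \eqref{close} gives $\|m(t_k)\|_\infty\ge\frac12U_k(t_k)\ge ck^2$ for all large $k$. This contradicts (D1) and proves (i). Part (ii) follows from (i) and Proposition \ref{p1}.

Section 2 contains the global estimates, namely the proofs of Propositions \ref{p1} and \ref{p2} and of Theorem \ref{t2}. In Section 3 we analyze a single inclusion and prove Proposition \ref{p3}. Section 4 gives the proof of Proposition \ref{p4}.

\section{Global estimates}

\begin{proof}[Proof of Proposition \ref{p1}]
Write \eqref{e2} as $\partial_tm=\mathcal F(m)$, with $p$ determined by \eqref{e1}. By the Schauder estimates \cite[Section 8.11]{GT} and $\gamma\ge1$, the map $\mathcal F$ takes bounded sets of $C^{1/2}(\overline\Omega)$ into bounded sets. On such sets, subtracting the equations for two pressures gives $\|\nabla p-\nabla\tilde p\|_2\le C\|m-\tilde m\|_2$, so $\mathcal F$ is Lipschitz in $L^2$. For small $T'$, the map $m\mapsto m_0+\int_0^t\mathcal F(m)\,dt$ is therefore a contraction on a closed ball of $L^\infty(0,T';C^{1/2})$, in the metric of $C([0,T'];L^2)$. This yields a unique classical solution, which continues as long as $\|m\|_{C^{1/2}}$ stays bounded.

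Suppose that $T^*$ and $\int_0^{T^*}\|\nabla p\|_\infty^2dt$ are finite. Then $m$ is bounded and is supported in $\mathcal K=\operatorname{supp}m_0$. Let $[\,\cdot\,]$ denote the $C^{1/2}$ seminorm. The interior Schauder estimate, rescaled to balls of radius $c(1+[m])^{-2}$, gives
$$[\nabla p]_{\mathcal K}\le C(1+[m])(1+\|\nabla p\|_\infty).$$
Hence $[\mathcal F(m)]\le C(1+\|\nabla p\|_\infty^2)(1+[m])$. Gronwall's lemma bounds $[m]$ on $[0,T^*)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Fix $t$. We first bound the field of an inclusion independently of its conductance. Let $F\subset B_r(z)\subset\Omega$ be measurable, $w=\cP[\sigma m1_F]$, and suppose $P=p-w$ is Lipschitz in $B_r(z)$. Extend $P$ from $B_r(z)$ to a function $\tilde P$ on $\R^N$ with $\|\nabla\tilde P\|_2\le Cr^{N/2}\sup_{B_r(z)}|\nabla P|$. Taking $\zeta=w+\tilde P$ in \eqref{weak} gives
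$$\int_{\R^N}\nabla w\cdot\nabla(w+\tilde P)\,dx=-\int_F\sigma^2dx\le0,$$
so $\|\nabla w\|_2\le\|\nabla\tilde P\|_2$. The function $w$ is harmonic outside $B_r(z)$ and is $O(|x|^{1-N})$ at infinity. Expanding it in spherical harmonics, we obtain for $|x-z|\ge2r$ and $j=0,1,2$
\begin{equation}\label{far}
|\nabla^jw(x)|\le\frac{Cr^{N/2}\|\nabla w\|_2}{|x-z|^{N-1+j}}\le\frac{Cr^N}{|x-z|^{N-1+j}}\sup_{B_r(z)}|\nabla P|,
\end{equation}
where $C$ depends only on $N$.

Put $Q_k=p-w_k$, $B^k=B_{2Rr_k}(0)$ and $\hat B^k=B_{r_k}(Rr_k\e)$. Note that $p-u_k=Q_k+w_{k+1}$ and $Q_{k+1}=Q_k+u_k$. Let
$$Z_k=\sup_{B^k}|\nabla Q_k|,\qquad X_k=\sup_{\hat B^k}|\nabla(p-u_k)| .$$
Both are finite. We apply \eqref{far} to $u_k$ with the ball $\hat B^k$, and to $w_{k+1}$ with the ball $B^{k+1}$. If $R=R(N)$ is large enough, this gives
\begin{equation}\label{inter}
\sup_{B^{k+1}}|\nabla u_k|\le\tfrac14X_k,\qquad\sup_{B^{k+1}}|\nabla^2u_k|\le\frac{CX_k}{r_k},\qquad\sup_{\hat B^k}|\nabla w_{k+1}|\le Ce^{-\ell_k^7}Z_{k+1}.
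\end{equation}
Hence $Z_{k+1}\le Z_k+\frac14X_k$ and $X_k\le Z_k+\frac14Z_{k+1}$. It follows that $X_k\le2Z_k$ and $Z_{k+1}\le2Z_k$.

The function $Q_1-p_0$ is harmonic in $\Omega$ and equals $-w_1$ on $\partial\Omega$. By \eqref{far} and the maximum principle, its $C^2$ norm near the origin is at most $Cr_1^NZ_1$. Thus $Z_1\le C$, and the estimate for $G_1$ follows.

We now have $X_k+Z_k\le C2^k$. Summing the second estimate in \eqref{inter} gives $|\nabla^2Q_k|\le C2^k/r_{k-1}$ on $B^k$, where $r_0=1$. Together with the third estimate, this yields
$$\sup_{\hat B^k}|\nabla(p-u_k)-G_k|\le C2^ke^{-\ell_k^7}.$$
If $|G_k|\ge2^{-k}g_0$, the right-hand side is at most $e^{-\ell_k^7/2}|G_k|$. In that case $X_k\le2|G_k|$, so \eqref{rec} and \eqref{inter} give $|G_{k+1}|\ge\frac12|G_k|$. The proposition follows by induction.
\end{proof}

We end this section with the planar case. The decay estimate below is of the kind used in \cite{OZ}, and its role is that of the Stummel--Kato condition in \cite{X1}. What we need is that it holds up to the boundary and uniformly in time.

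\begin{proof}[Proof of Theorem \ref{t2}]
Extend $m$ and $p$ by zero, and fix a time at which \eqref{e1} holds. Every $\zeta\in W^{1,2}_0(\Omega)$ with $m\cdot\nabla\zeta\in L^2$ is an admissible test function in \eqref{e1}. To see this, truncate $\zeta$, cut it off near $\partial\Omega$ using Hardy's inequality for $\zeta$ and $m$, and mollify. The commutator of mollification with $m\cdot\nabla$ is bounded in $L^2$ by $C\|\zeta\|_\infty\|\nabla m\|_2$, as in \cite[Lemma II.1]{DL}. In particular, $h=|\nabla p|^2+\sigma^2$ satisfies $\|h\|_1\le C$.

Let $x\in\overline\Omega$ and $\phi(r)=\int_{B_r(x)}h\,dy$, for $r$ below a small constant depending on $\Omega$. Let $c_r$ be the mean of $p$ on $\partial B_r(x)$ if $r<\operatorname{dist}(x,\partial\Omega)$, and let $c_r=0$ otherwise. In the second case $p$ vanishes on an arc of the circle, for a.e.\ $r$. In both cases, for a.e.\ $r$,
$$\sup_{\partial B_r(x)}|p-c_r|\le C(r\phi'(r))^{1/2},\qquad\int_{\partial B_r(x)}(1+|m|^2+p^2)\le Cr\log\frac1r .$$
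The second estimate follows by radial integration from the $W^{1,2}$ bounds. Test \eqref{e1} with $p-c_r$ times radial cutoffs tending to $1_{B_r(x)}$. Since $\|p\|_4\le C$, we get
\begin{align*}
\phi(r)&\le\int_{\partial B_r(x)}|p-c_r|\,|\nabla p+\sigma m|+\int_{B_r(x)}|S|\,|p-c_r|\,dy\\
&\le Cr\sqrt{\log(1/r)}\,\phi'(r)+Cr^{1/2}.
\end{align*}
So $\tilde\phi=\phi+r^{1/2}$ satisfies $\tilde\phi\le Cr\sqrt{\log(1/r)}\,\tilde\phi'$, and hence $\phi(r)\le C\exp(-c\sqrt{\log(1/r)})$. Covering the plane by balls of radius $\sqrt\tau$, we find for the heat semigroup of $\R^2$
\begin{equation}\label{kato}
\|e^{\tau D^2\Delta}h\|_\infty\le C\tau^{-1}\exp\big(-c\sqrt{\log(1/\tau)}\big),\qquad0<\tau\le1 .
\end{equation}
The right-hand side is integrable on $(0,1)$, and the constants do not depend on time.

Now test \eqref{e2} with $\varphi m/\sqrt{|m|^2+\epsilon^2}$, where $\varphi\ge0$ is a smooth solution of the backward heat equation on $\R^2$, and let $\epsilon\to0$. The relaxation term has a favorable sign, and $|\sigma\nabla p|\le h$. With $t'=\max\{0,t-1\}$ we obtain
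$$|m(t)|\le e^{(t-t')D^2\Delta}|m(t')|+E^2\int_{t'}^te^{(t-\tau)D^2\Delta}h(\tau)\,d\tau .$$
The first term is at most $\|m_0\|_\infty$ if $t\le1$, and at most $C\|m(t')\|_2$ otherwise. The second is bounded by \eqref{kato}.
\end{proof}

\section{Local estimates}

In this section $k$ is fixed and we drop it from the notation, writing $\tilde K$ for $K_k$. We write $f\approx g$ if $cg\le f\le Cg$. Define
$$V=U\exp\int_0^tU^{2(\gamma-1)}dt,\qquad\vt=\frac{|M'|}{M_N},\qquad\omega=\frac{\bs G_N}{M_N},\qquad b=\frac{\bs M_N}{G_N},\qquad\beta=\frac{V^2}{1+V^2}.$$
By \eqref{ode},
\begin{equation}\label{logV}
\frac d{dt}\log V=\frac{\bs^2}{U^2}\le|G|^2,\qquad\text{so}\qquad U\le V\le ae^{L}.
\end{equation}
Thus $M$ exists on $[0,T]$ and $V$ is nondecreasing. Since $\gamma\ge1$, $M$ never vanishes.

\begin{clm}\label{c1}
If \textup{(A1)} and \textup{(A2)} hold, then on $[0,t]$ we have $M_N>0$, $\vt\le\sup_{[0,t]}\delta$, $U\le C_A\ell^2$, and
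\begin{gather}
\bs\approx\frac{U|G|}{1+U^2},\qquad\omega\approx\frac{|G|^2}{1+U^2},\qquad b\approx\frac{U^2}{1+U^2},\label{size}\\
\dot\vt\le\omega\big[\delta-(1+(\nu_1-\nu_2)b)\,\vt\big].\label{slope}
\end{gather}
\end{clm}

\begin{proof}
As long as $M_N>0$ and $\vt\le1$, we have $M\cdot G\ge\frac12M_NG_N$, which gives \eqref{size}. By \eqref{ode}, the vector $\Theta=M'/M_N$ satisfies
$$\dot\Theta=\omega\Big(\frac{G'}{G_N}-\Theta\Big)-(\nu_1-\nu_2)\bs^2\Theta .$$
Since $\bs^2=\omega b$, this implies \eqref{slope}. As $\vt(0)=0$, we get $\vt\le\sup\delta\le\frac12$, so these estimates persist on $[0,t]$. Finally, $U\le1$ while $L\le0$, and $\frac d{dt}U^4\le4U^2\bs^2\le C|G|^2$. Hence $U^4\le1+CA\ell^8$.
\end{proof}

If $t$ is admissible, then also $V\le3U$. Therefore
\begin{equation}\label{rate}
b\approx\beta,\qquad\frac d{dt}\log V\approx\frac{|G|^2}{1+V^4}\le C\omega .
\end{equation}

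\begin{clm}\label{c2}
Let $t$ be admissible. There is a constant $C_0$ such that $L\le C_0$ as long as $V\le1$. Moreover $L\le C(1+U^4)$ on $[0,t]$, and
\begin{equation}\label{ints}
\int_{\{V\le1\}}|G|^2U^2dt\le C,\qquad\int_0^t|G|^2\Big[\frac U{1+U^2}+(1+U)(\delta+\vt)\Big]dt\le C_A\ell^6 .
\end{equation}
Here $\{V\le1\}$ is taken within $[0,t]$.
\end{clm}

\begin{proof}
By \eqref{rate} we may replace $|G|^2dt$ by $(1+V^4)\,dV/V$. This gives the first estimate in \eqref{ints}, and
$$\int_0^t\frac{|G|^2U}{1+U^2}\,dt\le C\int_0^{V(t)}(1+V^2)\,dV\le C_A\ell^6 .$$
Integrating \eqref{slope} gives $\int_0^t\omega\vt\,dt\le\int_0^t\omega\delta\,dt$. By (A1) and \eqref{size} this means
\begin{equation}\label{vt}
\int_0^t\frac{|G|^2\vt}{1+U^2}\,dt\le C .
\end{equation}
Since $(1+U)^3\le C_A\ell^6$, the second estimate in \eqref{ints} follows.

The angle between $M$ and $G$ is at most $\delta+\vt$. Hence
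$$|G|^2-\frac d{dt}\log V\le C|G|^2(U^2+\delta+\vt).$$
The integral of the right-hand side over $\{V\le1\}$ is bounded, by (A1), \eqref{ints} and \eqref{vt}. So $L\le\log(V/a)+C\le C_0$ there. For $V\ge1$, \eqref{rate} gives $dL\le CV^3dV$, and the remaining bound follows.
\end{proof}

The next claim uses the strict inequality $\nu_1>\nu_2$. It says that the conductance forgets its old direction and turns toward the axis.

\begin{clm}\label{c3}
There is $c_1\in(0,\frac12)$ with the following property. If $t$ is admissible and $\delta\le\bar\delta$ on $[\tau,t]$, then on $[\tau,t]$
$$\vt\le(1-c_1\beta)\bar\delta+\vt(\tau)\big(V(\tau)/V\big)^{c_1}.$$
\end{clm}

\begin{proof}
By \eqref{slope} and \eqref{rate}, $\dot\vt\le\omega[\bar\delta-(1+c\beta)\vt]$ and $\dot\beta\le C\omega\beta$. For small $c_1$, the function $\vt^*=(1-c_1\beta)\bar\delta$ is a supersolution, because
$$\omega[\bar\delta-(1+c\beta)\vt^*]\le\big(c_1-\tfrac c2\big)\omega\beta\bar\delta\le-Cc_1\omega\beta\bar\delta\le\dot\vt^* .$$
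So $(\vt-\vt^*)_+$ decays at a rate at least $\omega$. By \eqref{rate}, $\omega\ge c_1\frac d{dt}\log V$ if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
The first part of \eqref{close} is in Claim \ref{c2}. In this proof, all spatial integrals are divided by $|\tilde K|$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The norm of $\nabla q$ below is taken over $\R^N$, and all other norms over $\tilde K$. On $\tilde K$ put
$$v=m-M,\qquad s=\sigma-\bs,\qquad f=\nabla(p-u_k)-G,$$
and on $\R^N$ put
$$q=u_k-\cP[\bs M1_{\tilde K}]=\cP[(sm+\bs v)1_{\tilde K}].$$
Let $\eta=e^{-\ell^7/2}$, so that $|f|\le\eta|G|$ by Proposition \ref{p2}. By \eqref{in}, on $\tilde K$ we have
\begin{equation}\label{ids}
\nabla p=\xi+z,\qquad s=m\cdot z+v\cdot\xi,\qquad\text{where }z=\nabla q+f .
\end{equation}
Set
$$y=\|v\|/U,\qquad H=|\xi|+\bs\le C|G|,\qquad\cN^2=\|\nabla q\|^2+\|s\|^2 .$$
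By \eqref{data}, $y(0)^2\le Ce^{-\ell^7}$. We work on the largest initial subinterval of $[0,t]$ on which $y\le1$. There $\|m\|\le2U$.

Take $\zeta=q$ in \eqref{weak} and use \eqref{ids}. This gives
$$\cN^2=\int_{\tilde K}\big[s\,(v\cdot\xi+m\cdot f)-\bs\,v\cdot\nabla q\big]dx ,$$
whence
\begin{equation}\label{press}
\cN\le U\big(Hy+2\eta|G|\big).
\end{equation}

Next subtract \eqref{ode} from \eqref{e2}. We have $\sigma\nabla p-\bs\xi=s\xi+\bs z+sz$, and the relaxation term is monotone. Using $v=m-M$ and \eqref{ids}, we get the pointwise inequality
$$v\cdot\partial_tv\le s\,v\cdot\xi+\bs\,v\cdot z+s\,v\cdot z=s^2+(\bs v-sM)\cdot z .$$
The cubic term $s\,v\cdot z$ has disappeared, and so the estimate closes in $L^2$:
$$\frac12\frac d{dt}\|v\|^2\le\cN^2+(\bs\|v\|+U\cN)(\cN+\eta|G|).$$
We insert \eqref{press} and use $\dot U/U=\bs^2/U^2-U^{2(\gamma-1)}$ to obtain
\begin{equation}\label{gron}
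\frac12\frac d{dt}y^2\le\Big[(1+U)H^2+\bs H-\frac{\bs^2}{U^2}+U^{2(\gamma-1)}\Big]y^2+C(1+U)\eta|G|^2 .
\end{equation}

The component of $\xi$ along $M$ equals $\bs/U$. The perpendicular component is at most $C|G|(\delta+\vt)$, because $G$ and $\sN M$ make angles at most $C(\delta+\vt)$ with $M$, and $\bs|\sN M|\le C|G|$. Thus
$$|\xi|^2-\frac{\bs^2}{U^2}\le C|G|^2(\delta+\vt),\qquad|\xi|\le C|G|\Big(\frac1{1+U^2}+\delta+\vt\Big).$$
With \eqref{size} we deduce
$$(1+U)H^2+\bs H-\frac{\bs^2}{U^2}\le C|G|^2\Big[\frac U{1+U^2}+(1+U)(\delta+\vt)\Big].$$
By \eqref{ints} and (A3), the bracket in \eqref{gron} is therefore bounded by a nonnegative function with integral at most $C_A\ell^6$. The last term in \eqref{gron} has integral at most $C_A\ell^{11}\eta$, since $\int_0^t|G|^2dt\le C_A\ell^9$. Gronwall's lemma gives
$$y^2\le C_A\ell^{11}\exp\big(C_A\ell^6-\ell^7/2\big)\le e^{-2\ell^7/5},$$
as $\ell\ge k_0$ is large. Hence $y<1$ on all of $[0,t]$, and \eqref{close} follows.

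Finally, $q$ is harmonic outside $\tilde K$. By the mean value property and \eqref{press},
$$|\nabla q(0)|\le C\|\nabla q\|\le C_A\ell^2e^{-\ell^7/5}|G|\le\ve_k|G| .$$
Together with \eqref{rec} and \eqref{out}, this is \eqref{gain}.
\end{proof}

\section{Proof of Proposition \ref{p4}}

We restore the index $k$. Let $t$ be admissible for $k$. By \eqref{gain}, \eqref{size} and $\delta_k\le\frac12$, the following hold on $[0,t]$:
\begin{gather}
|G_{k+1}-G_k|\le C(U_k^2+\ve_k)|G_k|,\label{g1}\\
G_{k+1,N}\ge(1+\mu b_k-2\ve_k)G_{k,N},\qquad\delta_{k+1}\le\frac{\delta_k+\mu b_k\vt_k}{1+\mu b_k}+C\ve_k .\label{g2}
\end{gather}
By \eqref{rate}, $V_k\ge a$ implies $b_k\ge b_0$ for a constant $b_0>0$. Put $\Lambda=1+\mu b_0$. For large $k_0$, \eqref{g2} gives
\begin{equation}\label{g3}
|G_{k+1}|^2\ge\Lambda|G_k|^2\qquad\text{whenever }V_k\ge a\text{ and }\delta_k\le k_0^{-2}.
\end{equation}

Suppose next that $\delta_k\le\bar\delta$ on $[\tau,t]$. We insert Claim \ref{c3} into \eqref{g2}, and use $\mu b_k/(1+\mu b_k)\approx\beta_k\le V_k^{c_1}$. For some constant $c_2\in(0,1)$ we obtain
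\begin{equation}\label{g4}
\delta_{k+1}\le(1-c_2\beta_k^2)\bar\delta+C\vt_k(\tau)V_k(\tau)^{c_1}+C\ve_k\qquad\text{on }[\tau,t].
\end{equation}

None of these constants depends on $A$. We now fix
$$A=1+\frac{12}{\Lambda-1},\qquad\kappa=1-\frac{c_2a^4}8,\qquad c_0=\frac{g_0^2}{4\Lambda},$$
and then take $k_0$ large. We shall construct times $0\le\tau_k<t_k\le T$, for $k\ge k_0$, such that:
\begin{enumerate}
\item[(I1)] $t_k$ is admissible for $k$, $L_k(t_k)=Ak^8$, and $J_k(t_k)\le\sum_{i=k_0}^ki^{-2}$;
\item[(I2)] $|G_k|^2\ge c_0\Lambda^k$ and $\delta_k\le\kappa^k$ on $[\tau_k,t_k]$;
\item[(I3)] $\tau_{k_0}=0$, and $L_k(\tau_k)\le-\frac12k^8$ if $k>k_0$.
\end{enumerate}
Clearly (I1) implies the proposition.

The first $k_0$ inclusions are active from the start. Their role is to make the field large.

\begin{clm}
There is a time $t_{k_0}$ such that \textup{(I1)--(I3)} hold for $k=k_0$.
\end{clm}

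\begin{proof}
Let $T_1=k_0^{-4\gamma}\le T$. Let $t'>0$ be the largest time not exceeding $T_1$ such that $L_k(t')\le Ak_0^8$ for all $k\le k_0$. For these $k$ we have $\psi_k=0$, $V_k\ge a$ and $\ve_k=\ve_{k_0}$. We show by induction on $k\le k_0$ that, on $[0,t']$,
\begin{equation}\label{base}
G_{k,N}>0,\qquad\delta_k\le Ck\ve_{k_0},\qquad|G_k|^2\ge c_0\Lambda^k .
\end{equation}
For $k=1$ this follows from Proposition \ref{p2}. If it holds for $k$, then
$$J_k(t')\le(1+Ak_0^8)Ck_0\ve_{k_0}\le k_0^{-2},$$
so (A1) and (A2) hold. By Claim \ref{c1},
$$\int_0^{t'}U_k^{2(\gamma-1)}dt\le(C_Ak_0^2)^{2(\gamma-1)}T_1\le1 .$$
Thus $t'$ is admissible for $k$. Since $\vt_k\le\sup\delta_k$, \eqref{g2} and \eqref{g3} give \eqref{base} for $k+1$.

It follows that $c_0\Lambda^{k_0}t'\le Ak_0^8$, so $t'<T_1$. By maximality, $L_k(t')=Ak_0^8$ for some $k\le k_0$. By \eqref{g3}, $L_k(t')$ is strictly increasing in $k\le k_0$, so this index is $k_0$. Since $Ck_0\ve_{k_0}\le\kappa^{k_0}$, we may take $t_{k_0}=t'$.
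\end{proof}

\begin{clm}
If \textup{(I1)--(I3)} hold for some $k\ge k_0$, then they hold for $k+1$.
\end{clm}

\begin{proof}
Let $\tau_{k+1}$ be the first time at which $V_k\ge a$. By \eqref{logV}, (I3) and Claim \ref{c2}, this time exists, and
$$\tau_k\le\tau_{k+1}<t_k,\qquad0\le L_k(\tau_{k+1})\le C_0 .$$

\emph{The direction of the field.} If $k>k_0$, then $U_k\le V_k\le e^{-k^8/2}$ on $[0,\tau_k]$, by \eqref{logV} and (I3). So \eqref{g1} gives
\begin{equation}\label{early}
|G_{k+1}-G_k|\le C\ve_k|G_k|\qquad\text{on }[0,\tau_k].
\end{equation}
We also have $\vt_k(\tau_k)V_k(\tau_k)^{c_1}\le\ve_k$. For $k=k_0$ this last bound is trivial, because $\vt_k(0)=0$. Hence \eqref{g4}, with $\bar\delta=\kappa^k$, yields
\begin{equation}\label{late}
\delta_{k+1}\le(1-c_2\beta_k^2)\kappa^k+C\ve_k\le2\kappa^k\qquad\text{on }[\tau_k,t_k].
\end{equation}
On $[\tau_{k+1},t_k]$ we have $V_k\ge a$ and $\beta_k\ge a^2/2$. Since $\ve_k/\kappa^k$ is small, \eqref{late} and \eqref{g3} give
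\begin{equation}\label{next}
\delta_{k+1}\le\kappa^{k+1},\qquad|G_{k+1}|^2\ge\Lambda|G_k|^2\ge c_0\Lambda^{k+1}\qquad\text{on }[\tau_{k+1},t_k].
\end{equation}

\emph{The choice of $t_{k+1}$.} By \eqref{g1} and \eqref{ints},
$$\Big|\int_0^{\tau_{k+1}}\big(|G_{k+1}|^2-|G_k|^2\big)dt\Big|\le C+C\ve_k(\psi_k+C_0)\le C .$$
Since $9k^8\le\psi_{k+1}-\psi_k\le10k^8$, we get
$$-11k^8\le L_{k+1}(\tau_{k+1})\le-\tfrac12(k+1)^8 .$$
This proves (I3) for $k+1$. By \eqref{next} and the choice of $A$,
$$L_{k+1}(t_k)\ge-11k^8+\Lambda(Ak^8-C_0)\ge(A+1)k^8-\Lambda C_0\ge A(k+1)^8 .$$
So there is $t_{k+1}\in(\tau_{k+1},t_k]$ with $L_{k+1}(t_{k+1})=A(k+1)^8$. Now (I2) for $k+1$ follows from \eqref{next}.

\emph{Admissibility.} Condition (A2) holds by the choice of $t_{k+1}$, and $G_{k+1,N}>0$ by \eqref{g2}. We use \eqref{early} on $[0,\tau_k]$ and \eqref{late} afterwards to find
$$J_{k+1}(t_{k+1})\le J_k(t_k)+C_Ak^9(\ve_k+\kappa^k)\le J_k(t_k)+(k+1)^{-2}.$$
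This gives the bound on $J_{k+1}$ in (I1), and hence (A1). By Claim \ref{c1}, $U_{k+1}\le C_Ak^2$ on $[0,t_{k+1}]$. By \eqref{logV} and (I3), $U_{k+1}\le1$ on $[0,\tau_{k+1}]$. By \eqref{next}, $t_{k+1}-\tau_{k+1}\le C_Ak^8\Lambda^{-k}$. Consequently
$$\int_0^{t_{k+1}}U_{k+1}^{2(\gamma-1)}dt\le T+(C_Ak^2)^{2(\gamma-1)}C_Ak^8\Lambda^{-k}\le1,$$
which is (A3).
\end{proof}

Every largeness condition on $k_0$ used above is independent of $k\ge k_0$ and of the solution. Proposition \ref{p4} is proved, and with it Theorem \ref{t1}.\qed

\end{document}
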